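\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newcommand{\PP}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\law}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Recurrent outbreaks and endemicity in an epidemic with importation of infectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Markovian SIR epidemic with births, deaths and importation of infectives, in a population of mean size $n$, with recovery rate $\gamma_n$ and basic reproduction number $R_0>1$. Ball, Britton and Trapman showed that, if $\gamma_n/\log n\to\infty$, the fraction susceptible is approximated over bounded time intervals by a regenerative process. We assume only that $\gamma_n\to\infty$, and we treat unbounded times as well. Over bounded intervals there is a family of limits indexed by $\theta=\lim\gamma_n^{-1}\log n\in[0,\infty]$, and the regenerative process is the member $\theta=0$. The stationary distribution of the fraction susceptible is asymptotically a mixture of that of the regenerative process and a point mass at $1/R_0$, with explicit weights. This gives a necessary and sufficient condition for the regenerative approximation to hold uniformly in time. The threshold for $\gamma_n$ is an explicit multiple of $\sqrt{n/\log n}$. Finally, the endemic equilibrium is shown to be long-lived precisely when $\gamma_n=o(\sqrt n)$, and the exponential order of its lifetime is determined.
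\end{abstract}

\section{Introduction}

An infection that confers immunity can behave in two ways in a community whose susceptibles are replenished by births. It may die out after each outbreak and return only when reintroduced, or it may become endemic. The stochastic theory of this dichotomy, and of the critical community size that separates the two cases, starts with \citet{Bart}.

\citet{BBT} gave a rigorous description of the first kind of behaviour. They considered a Markovian SIR (susceptible $\to$ infective $\to$ recovered) epidemic in a population of mean size $n$. The death rate $\mu$, the basic reproduction number $R_0$ and the importation rate of infectives are held fixed, while the recovery rate $\gamma_n$ grows faster than $\log n$. Their main theorem says that over bounded time intervals the fraction susceptible is approximated by a regenerative process, which we call $S_0$. They compared the stationary distribution of $S_0$ with long simulations of the epidemic. They also asked whether an epidemic started near the endemic equilibrium stabilises there.

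In this paper we let $\gamma_n\to\infty$ at an arbitrary rate and remove the restriction to bounded times. Theorem~\ref{finite} identifies the limit over bounded intervals, and shows that the hypothesis $\gamma_n/\log n\to\infty$ is necessary for the limit to be $S_0$. Theorem~\ref{long}, our main result, gives the asymptotic stationary distribution for every sequence $\gamma_n\to\infty$. It shows that $S_0$ describes the epidemic uniformly in time when $\gamma_n$ is above a threshold of order $\sqrt{n/\log n}$, and that the epidemic is endemic nearly all the time when $\gamma_n$ is below it. Inside the critical window it gives the proportion of time spent in each state. Theorem~\ref{endemic} answers the question about the endemic equilibrium: the epidemic stabilises there if $\gamma_n=o(\sqrt n)$, and not otherwise.

The model without importation has a large literature. Approximations to the probability of extinction just after the first outbreak are given by \citet{vH}, \citet{MS} and \citet{PBDE}. The constant $\theta_c$ below is the exponential rate of the depth of the first trough found in that work. The map taking one outbreak to the next in the deterministic model is studied by \citet{JKPS}. For extinction from the endemic state, the normal approximation of \citet{Nasell} points to a critical community size of order $(\gamma_n/\mu)^2$. \citet{KM} obtain the exponent of the extinction time by WKB methods, numerically in general and analytically for $R_0$ near $1$. \citet{BP} treat it by large deviation theory, with all rates fixed. Here the rates vary with $n$, and to find the stationary distribution we need more than an exponent. We need the mean duration of the outbreak started by one infective up to a factor $1+o(1)$.

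Several of our tools are well known. Population sizes are followed on a logarithmic scale, as in \citet{CMT}. The function $H$ below is the Volterra-type Lyapunov function of the deterministic model (e.g.~\citealp{KW}). Averaging over fast oscillations goes back to \citet{Kramers} (see also \citealp{FW}), and was applied to extinction in a predator--prey model by \citet{PK}. We carry it out with perturbed test functions (e.g.~\citealp{FK}).

Section~\ref{modelmain} contains the model, the limiting processes and the main results, with a heuristic explanation. Properties of the limiting processes are derived in Section~\ref{props}. The proofs are in Section~\ref{proofs}, apart from two generator calculations which are in the appendix. Section~\ref{disc} is a brief discussion.

\section{The epidemic model and main results}\label{modelmain}

\subsection{The model}

Let $S^{(n)}(t)$ and $I^{(n)}(t)$ be the numbers of susceptibles and infectives at time $t$, and put $\bar S^{(n)}=S^{(n)}/n$. The pair is a Markov chain on $\mathbb Z_+^2$, which moves from $(s,i)$ as follows.
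\[
\begin{array}{lll}
\text{event}&\text{new state}&\text{rate}\\\hline
\text{birth of a susceptible}&(s+1,i)&\mu n(1-\kappa_n)\\
\text{death of a susceptible}&(s-1,i)&\mu s\\
\text{infection}&(s-1,i+1)&\lambda_n si/n\\
\text{removal (recovery or death)}&(s,i-1)&(\gamma_n+\mu)i\\
\text{importation}&(s,i+1)&\mu n\kappa_n
\end{array}
\]
Throughout, $\mu>0$ is fixed and, as $n\to\infty$,
\begin{equation}\label{standing}
n\kappa_n\to\kappa\in(0,\infty),\qquad \lambda_n/\gamma_n\to R_0\in(1,\infty),\qquad\gamma_n\to\infty .
\end{equation}
The total population size, including the recovered, is an immigration--death process whose stationary law is Poisson with mean $n$. It dominates $S^{(n)}+I^{(n)}$, so the chain is positive recurrent. Let $\Pi_n$ be its stationary distribution.

\subsection{The limiting processes $S_\theta$}

Let $\phi(u)=u-1-\log u$. For $u>1$, let $\hat u$ be the solution in $(0,1)$ of $\phi(\hat u)=\phi(u)$. This is the usual final size relation: a major outbreak lowers the effective reproduction number from $u$ to $\hat u$.

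For $\theta\in[0,\infty]$, the process $S_\theta$ takes values in $[0,1]$ and satisfies $S_\theta'=\mu(1-S_\theta)$ between jumps. It alternates between \emph{quiet} and \emph{active} phases, starting with a quiet one. A quiet phase ends at rate $\mu\kappa(1-1/(R_0S_\theta))^+$. In an active phase an auxiliary variable $Y$ starts from $0$ and obeys
\[
Y'=R_0S_\theta-1 .
\]
Whenever $Y$ reaches $\theta$, the value $u$ of $R_0S_\theta$ jumps to $\hat u$. The active phase ends if and when $Y$ returns to $0$.

For $\theta=0$ an active phase is a single instantaneous jump, and $S_0$ is the process of \citet{BBT}. It regenerates at its visits to $1/R_0$. We write $T^*$ for its cycle length and $S^*$ for a random variable with its stationary law; both laws are found in Section 3 of that paper. The process $S_\infty$ has no jumps. Finally, put
\[
\Psi(u)=\frac1\mu\int_1^u\frac{v-1}{R_0-v}\,{\rm d}v\quad(0<u<R_0),\qquad\theta_c=\Psi(\hat R_0).
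\]

\subsection{Main results and heuristics}

We use $\Rightarrow$ for weak convergence in $D[0,\infty)$ with Skorohod's $M_1$ topology \citep[Chapter 12]{Whitt}. In this topology a steep monotone descent can converge to a jump, so the two sandwiching processes of \citet{BBT} are not needed. Apart from this change, the case $\theta=0$ of the first theorem is their Theorem 2.1.

\begin{theorem}\label{finite}
Suppose that $I^{(n)}(0)=0$, $\bar S^{(n)}(0)\to s_0\in[0,1]$ and $\gamma_n^{-1}\log n\to\theta\in[0,\infty]$, where $(s_0,\theta)\ne(1,\theta_c)$. Then $\bar S^{(n)}\Rightarrow S_\theta$, with $S_\theta(0)=s_0$.
\end{theorem}

The other results involve an absolute constant. Let $H_0=\frac12x^2+e^y-1-y$ for $(x,y)\in\mathbb R^2$, and define
\begin{equation}\label{K}
A(h)=\iint_{H_0\le h}{\rm d}x\,{\rm d}y,\qquad B(h)=\iint_{H_0\le h}e^{-y}\,{\rm d}x\,{\rm d}y,\qquad K=\int_0^\infty\frac{A(h)}{B(h)}\,{\rm d}h .
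\end{equation}
Then $0<K<\infty$ (see Section~\ref{avg}); a rough quadrature gives $K\approx1.68$. Put
\begin{equation}\label{Omega}
\nu_n=\Big(\frac{\lambda_n}{\gamma_n}-1\Big)\frac{\mu^2n}{\gamma_n^2},\qquad
\Omega_n=\frac{2\pi\kappa}{\mu\E[T^*]\sqrt{R_0-1}}\Big(\frac{\mu}{\gamma_n}\Big)^{3/2}\frac{e^{K\nu_n}}{1+\nu_n}.
\end{equation}
Let $d$ be the Prohorov metric and let $\law(X)$ be the law of $X$.

\begin{theorem}\label{long}
\begin{enumerate}
\item[(i)] Under \eqref{standing} alone,
\[
d\Big(\Pi_n(\bar S^{(n)}\in\cdot\,),\ \frac{1}{1+\Omega_n}\law(S^*)+\frac{\Omega_n}{1+\Omega_n}\delta_{1/R_0}\Big)\to0 .
\]
\item[(ii)] Suppose that $I^{(n)}(0)=0$ and $\bar S^{(n)}(0)\to S_0(0)=s_0\in[0,1]$. Then
\[
\sup_{t\ge0}d\big(\law(\bar S^{(n)}(t)),\law(S_0(t))\big)\to0\quad\text{if and only if}\quad\Omega_n\to0 .
\]
In that case, for every sequence $t_n\to\infty$, the process $\bar S^{(n)}(t_n+\cdot)$ converges weakly to the stationary version of $S_0$.
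\end{enumerate}
\end{theorem}

Taking logarithms in \eqref{Omega} locates the threshold.

\begin{cor}
Let
\[
\gamma_n^*=\mu\sqrt{\frac{4K(R_0-1)\,n}{3\log n}} .
\]
The stationary law of $\bar S^{(n)}$ converges to $\law(S^*)$ if $\liminf\gamma_n/\gamma_n^*>1$, and to $\delta_{1/R_0}$ if $\limsup\gamma_n/\gamma_n^*<1$.
\end{cor}

\begin{theorem}\label{endemic}
Let $\zeta^{(n)}=\inf\{t\ge0:I^{(n)}(t)=0\}$.
\begin{enumerate}
\item[(i)] Suppose that $\gamma_n=o(\sqrt n)$ and that, for some constant $C$,
\begin{equation}\label{near}
\big|\lambda_n\bar S^{(n)}(t)/\gamma_n-1\big|\le C\gamma_n^{-1/2},\qquad C^{-1}\le\gamma_nI^{(n)}(t)/n\le C
\end{equation}
at $t=0$. Then $\nu_n^{-1}\log\zeta^{(n)}\convp K$. Moreover, for each $\delta>0$ there is a larger $C$ for which \eqref{near} holds for all $t\le e^{(K-\delta)\nu_n}$, with probability tending to one.
\item[(ii)] Suppose that $S^{(n)}(0)+I^{(n)}(0)\le3n/2$. Then $(\zeta^{(n)})$ is tight if $\liminf\gamma_n/\sqrt n>0$, and $\zeta^{(n)}\convp0$ if $\gamma_n/\sqrt n\to\infty$.
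\end{enumerate}
\end{theorem}

These results can be understood as follows. The variable $Y$ is the limit of $\gamma_n^{-1}\log I^{(n)}$, so an outbreak becomes visible when $Y=\theta$. If $\theta>0$, susceptibles may be replenished before the last infectives have gone, and the infection then survives the trough.

Near the endemic equilibrium the epidemic rotates, with frequency of order $\sqrt{\gamma_n}$, along the level curves of $H_0$. The value of $H_0$ behaves like a diffusion in a potential well of depth $K\nu_n$, and extinction corresponds to its escape to infinity. To fall into the well, an imported infection has to arrive while the effective reproduction number is within about $\gamma_n^{-1/2}$ of $1$. It must then overcome odds of about $\gamma_n$ to $1$, up to logarithmic factors near the threshold, because $e^{-H_0}$ is nearly a martingale. So endemic periods begin at a rate of roughly $\gamma_n^{-3/2}$ and last for roughly $e^{K\nu_n}$. This accounts for the form of $\Omega_n$.

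\section{Properties of the limiting processes}\label{props}

Let $0<\theta<\infty$ and write $u=R_0S_\theta$. Consider an active phase that starts from $u_0\in(1,R_0]$, and let $v_1,v_2,\dots$ be the values of $u$ just before its jumps. Since $Y-\Psi(u)$ is constant between jumps,
\[
\Psi(v_1)=\Psi(u_0)+\theta,\qquad\Psi(v_{j+1})=\Psi(\hat v_j),
\]
with $v_1=R_0$ if $u_0=R_0$. After the $j$th jump $Y$ descends to $\theta-\Psi(\hat v_j)$, unless it reaches $0$ first. Now $\mu\Psi'(v)=\phi'(v)\,v/(R_0-v)$, and $v/(R_0-v)$ is smooth and increasing. Hence $\Psi(\hat v)<\Psi(v)$ for $v>1$, and $\Psi(\hat v)/\Psi(v)=1-O(v-1)$ as $v\downarrow1$.

If $\Psi(\hat v_1)>\theta$, the phase ends after one jump, with $u<1$. If $\Psi(\hat v_1)<\theta$, the troughs become shallower, the phase never ends and $v_j\downarrow1$. In that case $\prod_j\Psi(v_{j+1})/\Psi(v_j)=0$, so $\sum_j(v_j-1)=\infty$. The time between jumps $j-1$ and $j$ is at least $(v_j-1)/(\mu R_0)$. Thus the jumps do not accumulate and $S_\theta$ is well defined.

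Call $u_0$ \emph{tangential} if $\Psi(\hat v_1)=\theta$. As a function of $u_0$, $\Psi(\hat v_1)$ is continuous and strictly increasing. It is less than $\theta$ near $u_0=1$ and equals $\theta_c$ at $u_0=R_0$. So there is at most one tangential value, and it is $R_0$ only if $\theta=\theta_c$. If $\theta>\theta_c$, the first active phase is infinite. In any case, every active phase after the first has the same positive probability of being infinite. Therefore
\[
S_\theta(t)\to1/R_0\quad\text{almost surely as }t\to\infty\qquad(0<\theta<\infty).
\]
In particular, for $s_0<1$, Theorem~\ref{finite} shows that $\bar S^{(n)}\Rightarrow S_0$ only if $\gamma_n/\log n\to\infty$.

We also need three facts about $S_0$, whose transition semigroup we denote by $(P_t)$. First, $S^*$ has a density. Second, $T^*$ has a continuous law with finite mean, and the time of the first regeneration is tight uniformly in the starting point. The limit theorem for regenerative processes \citep[Chapter VI]{Asm} therefore gives
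\begin{equation}\label{erg}
\sup_{s\in[0,1]}|P_tf(s)-\E f(S^*)|\to0\quad\text{as }t\to\infty,\qquad f\in C[0,1].
\end{equation}
Third, there is one jump in each cycle, so
\begin{equation}\label{jumprate}
\mu\kappa\,\E\big[(1-1/(R_0S^*))^+\big]=1/\E[T^*].
\end{equation}

\section{Proofs}\label{proofs}

\subsection{Notation}

By rescaling time we take $\mu=1$. We drop the index $n$ from $S$, $I$, $\Pi$ and $\zeta$, and write $L$ for the generator. The letters $c$ and $C$ denote positive constants that depend on neither $n$ nor the state, and inequalities are asserted for large $n$. All our claims may be checked along subsequences, so we assume when convenient that a sequence has a limit in $[0,\infty]$. Put
\[
k=n\kappa_n,\qquad\beta=\gamma_n+1,\qquad\rho=\lambda_n/\beta,\qquad b=\rho(1-\kappa_n)-1,
\]
\[
\omega=\sqrt{b\beta},\qquad\eps=\frac{\rho\beta}{bn},\qquad\sigma=\beta\eps,\qquad\nu=\frac{b+1}{\sigma}.
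\]
Then $k\to\kappa$, $\rho\to R_0$, $b\to R_0-1$ and $\nu=\nu_n(1+O(\beta^{-1}+n^{-1}))$. We use the coordinates
\[
u=\rho S/n,\qquad x=\omega(u-1)/b,\qquad z=\eps I .
\]
Thus $x$ moves in steps of $b\eps/\omega$ and $z$ in steps of $\eps$. Births, deaths, infections, removals and importations occur at the respective rates
\begin{equation}\label{rates}
\frac{\beta(b+1)}{b\eps},\qquad\frac{\beta u}{b\eps},\qquad\beta uI,\qquad\beta I,\qquad k .
\end{equation}
With $\phi(0)=\infty$, define
\[
H=\frac\beta b\phi(u)+\phi(z),\qquad g=e^{-\beta\phi(u)/b}.
\]
Note that $e^{-H}=\eps e^{1-\eps}g$ when $I=1$.

Let $\cN=\{S+I\le2n\}$. If the chain starts with $S+I\le3n/2$, or from $\Pi$, then
\begin{equation}\label{pop}
\sup_{t\ge0}\PP\big(\text{the chain is outside $\cN$ at some time in }[t,t+e^{cn}]\big)\le e^{-cn}.
\end{equation}
Indeed, at a fixed time the dominating immigration--death process is a sum of independent binomial and Poisson variables with total mean at most $3n/2$. By Chernoff's bound, both its probability of being at least $2n$ and its mean rate of upcrossings of $2n$ are exponentially small.

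\subsection{Proof of Theorem~\ref{finite}}

\begin{lem}\label{seed}
Let $\ell=\ell_n\to\infty$ be integers with $\log\ell=o(\beta)$ and $\ell=o(n)$. Suppose that $u(0)\to u_0\ne1$ and $1\le I(0)\le\ell/2$. Then $I$ reaches $\{0,\ell\}$ in time $o_p(1)$, during which $u$ changes by $o_p(1)$. The probability that it reaches $\ell$ first tends to $0$ if $u_0<1$, and to $1-1/u_0$ if $u_0>1$ and $I(0)=1$.
\end{lem}

\begin{proof}
Take $0<\delta<|u_0-1|$. Stop when $I\in\{0,\ell\}$, when $|u-u_0|>\delta$, or at the first importation. Until then each step of $I$ is upward with probability $u/(1+u)$, which stays on one side of $1/2$ and bounded away from it. So the mean number of visits to each level is $O(1)$. Hence the mean number of infections is $O(\ell)=o(n)$, and the mean time is $O(\sum_{i<\ell}(\beta i)^{-1})=o(1)$. It follows that $u$ changes by $o_p(1)$, and that the process is stopped for the first reason with probability tending to one. Now compare with the gambler's ruin problems for $u_0\pm\delta$ and let $\delta\downarrow0$.
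\end{proof}

Suppose that $\theta=0$. Lemma 5.6 of \citet{BBT} states that if $I(0)=\lceil\log n\rceil$, $u(0)\convp u_0>1$ and there is no importation, then $\zeta\convp0$ and $u(\zeta)\convp\hat u_0$. An importation in so short a time has vanishing probability. Combining this with Lemma~\ref{seed}, we find that if $I(0)=1$ and $u(0)\to u_0\neq1$, then
\begin{equation}\label{dich}
\zeta\convp0,\qquad\law(u(\zeta))\to p\,\delta_{\hat u_0}+(1-p)\,\delta_{u_0},\qquad p=(1-1/u_0)^+ .
\end{equation}
For $\theta>0$ we use the next lemma instead.

\begin{lem}\label{active}
Let $0<\theta<\infty$, $I(0)=\lceil\beta^3\rceil$ and $u(0)\to u_0\in(1,R_0]$, where $u_0$ is not tangential. Let $u_*$ be the path of $R_0S_\theta$ in an active phase started from $u_0$, and let $t_e\le\infty$ be its duration. Let $\tau=\inf\{t:I(t)\le\beta^2\}$. Then $\tau\convp t_e$, and $u\to u_*$ in probability, uniformly on compact subsets of $[0,t_e)$ containing no jump of $u_*$. If $t_e<\infty$, then $u(\tau)\convp u_*(t_e)<1$.
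\end{lem}

\begin{proof}
Fix $T>0$ and put $Z_n(t)=\int_0^t\rho\beta uI/n\,{\rm d}s$. Uniformly for $t\le\tau\wedge T$,
\begin{align}
u(t)&=u_0+\int_0^t(R_0-u)\,{\rm d}s-Z_n(t)+o_p(1),\label{a1}\\
\log I(t)&=3\log\beta+\beta\int_0^t(u-1)\,{\rm d}s+o_p(1),\label{a2}\\
\phi(u(t))+\frac{\rho I(t)}n&=\phi(u_0)+\int_0^t\Big(1-\frac1u\Big)(R_0-u)\,{\rm d}s+o_p(1).\label{a3}
\end{align}
To see this, stop also on leaving $\cN\cap\{u>c_0\}$, where $c_0\in(0,1)$ satisfies $\phi(c_0)>\phi(u_0)+R_0T+1$, and apply Dynkin's formula and Doob's inequality. The Taylor remainders and quadratic variations are $O(\beta/n)$ in \eqref{a1} and \eqref{a3}. In \eqref{a2} they are $O(1/\beta)$, because $I>\beta^2$. By \eqref{pop} and \eqref{a3}, whose integrand is at most $R_0$, the additional stopping has vanishing probability.

Pass to a subsequence along which the errors vanish almost surely, and fix an outcome. By \eqref{a1} the nondecreasing functions $Z_n$ are bounded. By Helly's theorem, along a further subsequence $\tau\wedge T\to t'$ and $Z_n\to Z$ at the continuity points of a right-continuous function $Z$ on $[0,t')$. Then $u$ converges at these points to a function $v$ with ${\rm d}v=(R_0-v)\,{\rm d}t-{\rm d}Z$. By \eqref{a2}, $\beta^{-1}\log I$ converges uniformly to $Y(t)=\int_0^t(v-1)\,{\rm d}s$, and $0\le Y\le\theta$.

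Near any time at which $Y<\theta$ we have $\beta I/n\to0$, so $Z$ is constant there. Also $\int I/n\,{\rm d}s=O(1/\beta)$, since $Z_n$ is bounded and $u>c_0$. So for almost every $t$ the function $v$ satisfies \eqref{a3} without the term in $I$ and the error. Hence $\phi(v)$ is continuous. When $Y$ rises to $\theta$ at a time $t<t'$ we have $v(t-)>1$, while $Y\le\theta$ forces $v(t)\le1$. Thus $v(t)=\widehat{v(t-)}<1$, and $Y<\theta$ just after $t$. By induction over the jumps, $v=u_*$ on $[0,t'\wedge t_e)$.

Since $Y\ge0$, and $u_*(t_e)<1$ if $t_e<\infty$, we have $t'\le t_e$. If $t'<T$ then $Y(t')=0$, so $t'\in\{0,t_e\}$. If $t'=0$, then $Z_n(\tau)\to0$, so $u>1$ on $[0,\tau]$, and \eqref{a2} contradicts $I(\tau)\le\beta^2$. Hence $t'=t_e\wedge T$, and the limit does not depend on the subsequence. The convergence is locally uniform away from the jumps because $Z_n$ is monotone. The last claim follows from \eqref{a1}, since $Y<\theta$ near $t_e$.
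\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $\theta=\infty$. For the chain stopped on leaving $\cN$ we have $\E I(t)\le e^{C\beta t}=n^{o(1)}$. So there are $o_p(n)$ infections in a bounded interval, and the law of large numbers for the immigration--death process gives the result.

Suppose that $\theta<\infty$. While $I=0$, the same law of large numbers shows that $\bar S$ follows $s'=1-s$ with error $o_p(1)$. The next importation occurs after an independent exponential time of rate $k$. The limiting value of $u$ at that time has a continuous law, unless $s_0=1$ and no jump has yet occurred, when it is $R_0$. So it is almost surely neither $1$ nor tangential.

If $\theta=0$, the ensuing outbreak is described by \eqref{dich}. If $\theta>0$, it is described by Lemma~\ref{seed} with $\ell=\lceil\beta^3\rceil$, then by Lemma~\ref{active} if $\ell$ is reached, and then by Lemma~\ref{seed} again if $t_e<\infty$. The number of importations in a bounded interval is tight. By the strong Markov property and induction, the finite-dimensional distributions of $\bar S$ converge to those of $S_\theta$, outside the at most countable set of fixed discontinuities.

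Finally, $\bar S(0)+t-\bar S(t)$ differs by $o_p(1)$, locally uniformly, from a nondecreasing process, namely $n^{-1}$ times the number of deaths and infections of susceptibles. For monotone functions, $M_1$ convergence is pointwise convergence on a dense set containing $0$, and adding a continuous function preserves $M_1$ convergence \citep[Sections 12.5 and 12.7]{Whitt}. The Skorohod representation theorem, applied to the values at a countable dense set of times, completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{long} and~\ref{endemic}}

Both theorems rest on the following lemma, which is proved in Sections~\ref{avg} and~\ref{pfkey}. Let $\zeta_*$ be the hitting time of $\{I=0\}\cup\cN^c$, and let $\bar m$ be the supremum of $\E\zeta_*$ over all initial states. For a set $\mathcal A$ of states put
\[
m(\mathcal A)=\int_0^\infty\sup_{(S,I)\in\mathcal A}\PP_{S,I}(\zeta_*>t)\,{\rm d}t .
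\]

\begin{lem}\label{key}
\begin{enumerate}
\item[(a)] Suppose that $\nu\to\infty$. For all $h,\delta>0$ there is $h'$ such that, uniformly over initial states with $H\le h$,
\[
\PP\big(H\le h'\text{ throughout }[0,e^{(K-\delta)\nu}]\big)\to1 .
\]
Further, $\E_{S,1}\zeta\ge\frac12\eps^2g^2e^{K\nu/2}$ for all $S$.
\item[(b)] We have $\bar m\le e^{(K+o(1))\nu}$ if $\nu\to\infty$, $\bar m=O(1)$ if $\nu=O(1)$, and $\bar m\to0$ if $\nu\to0$.
\item[(c)] If $\nu=o(\log n)$, then $m(\{I=1\})\to0$.
\item[(d)] If $\nu\asymp\log n$, then $m(\{|u-1|\ge\delta\})\to0$ for each $\delta>0$ and, uniformly in $S$,
\[
\E_{S,1}\zeta_*=(1+o(1))\frac{\sqrt{2\pi}\,e^{K\nu}}{\beta\nu}\,g+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{endemic}]
Condition \eqref{near} says that $H$ is bounded. Lemma~\ref{key}(a) gives the last assertion of (i) and the lower bound on $\zeta$. The remaining assertions follow from Lemma~\ref{key}(b), Markov's inequality and \eqref{pop}, since $\nu=o(n)$.
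\end{proof}

We next study the disease-free states. Let $L^0$ be the part of $L$ due to births and deaths of susceptibles. For a bounded function $\chi$ of $S$,
\begin{equation}\label{free}
L(\chi1_{\{I=0\}})=(L^0\chi-k\chi)1_{\{I=0\}}+\beta\chi1_{\{I=1\}}.
\end{equation}
We write $\Pi(f;\mathcal A)$ for the integral of $f$ over $\mathcal A$.

\begin{lem}\label{quiet}
\begin{enumerate}
\item[(i)] From any initial state, the mean time spent at a given state $(S,0)$ with $u\le1+b/2$ during a time interval of length one is at most $C/n$.
\item[(ii)] Suppose that $\beta/\log n\to\infty$, $\beta=o(n)$ and $\Pi(I=0)\to q$. Then $\Pi(\bar S\in\cdot\,,I=0)\to q\law(S^*)$ weakly, and
\[
\omega\,\Pi(g;I=0)\to\sqrt{2\pi}\,q/\E[T^*].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a constant $r>1$ such that $(n-k)/r-S\ge cn$ for all such $S$. Let $\chi(j)=(1-r^{S-j})^+$. Then $L^0\chi(j)=0$ for $j<S$, and $L^0\chi(S)\ge cn$. For $j>S$,
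\[
L^0\chi(j)=r^{S-j}(1-1/r)(n-k-rj)\ge-C .
\]
So the right side of \eqref{free} is at least $cn1_{\{(S,0)\}}-C$. Now apply Dynkin's formula.

(ii) Let $\alpha$ be a subsequential limit of $\Pi(\bar S\in\cdot\,,I=0)$. It is a measure of mass $q$ on $[0,1]$. Suppose that $I(0)=0$ and $\bar S(0)\to s$. Then for fixed $t$, Theorem~\ref{finite} and \eqref{dich} give $\law(\bar S(t))\to P_t(s,\cdot)$ and $\PP(I(t)=0)\to1$. Stationarity of $\Pi$ therefore implies $\alpha\ge\alpha P_t$. The two measures have the same mass, so they are equal, and $\alpha=q\law(S^*)$ by \eqref{erg}.

Regard $g$ as a function of $x\ge-\omega/b$, and let $\chi(x)=\int_{-\omega/b}^xg$. The functions $\chi$, $xg$ and $g'=-xg/u$ are uniformly bounded. On $\{|u-1|\ge\delta\}$ we have $xg\to0$ and, by Laplace's method, $\chi\to\sqrt{2\pi}\,1_{\{u>1\}}$, both uniformly. By Taylor's theorem $L^0\chi=(\omega-x)g+O(\eps(1+u))$. Since $\alpha$ has no atom and $\eps\to0$,
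\[
\Pi(L^0\chi;I=0)=\omega\,\Pi(g;I=0)+o(1).
\]
On the other hand, $\beta\Pi(\chi;I=1)=k\Pi(\E_{S,1}\chi(x(\zeta));I=0)$, because each side is the long-run sum per unit time of the values of $\chi$ at extinctions. Integrating \eqref{free} against $\Pi$ therefore gives
\[
\Pi(L^0\chi;I=0)=k\,\Pi\big(\E_{S,1}[\chi(x(0))-\chi(x(\zeta))];I=0\big).
\]
By \eqref{dich} the right side tends to $\sqrt{2\pi}\,\kappa q\,\E[(1-1/(R_0S^*))^+]$. Now use \eqref{jumprate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
By \eqref{Omega}, $\Omega_n\to0$ if $\nu=o(\log n)$, and $\Omega_n\to\infty$ if $\nu/\log n\to\infty$. In between,
\begin{equation}\label{Om2}
\Omega_n\sim\frac{2\pi\kappa\,e^{K\nu}}{\beta\omega\nu\,\E[T^*]}\qquad\text{if }\nu\asymp\log n .
\end{equation}
Suppose that $\nu=O(\log n)$ and that the chain starts as in (ii). Decomposing at the last exit from $\{I=0\}$ gives, uniformly in $t$,
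\begin{equation}\label{last}
\PP(I(t)>0)=k\int_0^t\sum_j\PP(S(s)=j,I(s)=0)\,\PP_{j,1}(\zeta_*>t-s)\,{\rm d}s+o(1).
\end{equation}
The error is the probability that an outbreak is in progress at time $t$ and has visited $\cN^c$. This requires that, during the preceding $e^{cn}$ time units, the chain either visits $\cN^c$ or stays throughout in $\cN\cap\{I>0\}$. Both are unlikely, by \eqref{pop} and because $\bar m\le n^C$.

\emph{Case 1: $\Omega_n\to0$.} We claim that $\sup_t\PP(I(t)>0)\to0$. If $\nu=o(\log n)$, this follows from \eqref{last} and Lemma~\ref{key}(c). Suppose that $\nu\asymp\log n$, and fix $\delta\in(0,1)$. In \eqref{last}, the times $s>t-\delta$ contribute at most $k\delta$. The states with $u>1+b/2$ contribute $o(1)$, by Lemma~\ref{key}(d). By Lemmas~\ref{quiet}(i) and~\ref{key}(d), the rest is at most
\[
\frac Cn\sum_{j\le2n}\sum_{l\ge0}\PP_{j,1}(\zeta_*>\delta+l)\le\frac C{\delta n}\sum_{j\le2n}\E_{j,1}\zeta_*\le\frac C\delta(\Omega_n+o(1)),
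\]
because the sum of $g$ over $S$ is $O(n/\omega)$. This proves the claim.

Let $t_n\to\infty$ and fix $t$. Apply the claim at time $t_n-t$, and Theorem~\ref{finite} from then on. This shows that any subsequential limit of $\law(\bar S(t_n))$ equals $\alpha_tP_t$ for some law $\alpha_t$ on $[0,1]$. Letting $t\to\infty$ and using \eqref{erg}, we see that the limit is $\law(S^*)$. Another application of the claim and Theorem~\ref{finite} gives the convergence of $\bar S(t_n+\cdot)$. Bounded sequences $t_n$ are covered by Theorem~\ref{finite}, as $S_0$ has no fixed discontinuities. This proves (ii), apart from the necessity of $\Omega_n\to0$. Letting $t\to\infty$ with $n$ fixed gives (i) in this case.

\emph{Case 2: $\nu\asymp\log n$.} Let $\Pi(I=0)\to q$. Let $t\to\infty$ in \eqref{last}, and use Lemmas~\ref{key}(d) and~\ref{quiet}(ii) and \eqref{Om2}. This gives
\[
\Pi(I>0)=k\Pi(\E_{S,1}\zeta_*;I=0)+o(1)=(q+o(1))\Omega_n+o(1),
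\]
so $q=\lim(1+\Omega_n)^{-1}$. Lemma~\ref{quiet}(ii) identifies the limit of $\Pi$ on $\{I=0\}$. By Lemma~\ref{key}(d) and \eqref{pop}, for any $\delta,t>0$,
\[
\Pi(I>0,|u-1|\ge\delta)\le\PP_\Pi(\text{an extinction occurs in }(0,t])+o(1)\le kt+o(1).
\]
So the remaining mass concentrates at $u=1$, and (i) follows.

\emph{Case 3: $\nu/\log n\to\infty$.} Suppose that $\Pi(I=0)\to q>0$. If $\beta\ge n^{1/4}$, Lemma~\ref{quiet}(ii) and the Cauchy--Schwarz inequality give $\Pi(g^2;I=0)\ge c/\beta$. If $\beta<n^{1/4}$, consider one time unit without importation, starting from $\{I=0\}$. This shows that $\Pi(I=0,\ c\le u\le C)\ge c$, so $\Pi(g^2;I=0)\ge ce^{-C\beta}$, and here $\beta=o(\nu)$. In both cases $\eps^2\Pi(g^2;I=0)\ge e^{-o(\nu)}$. By Lemma~\ref{key}(a),
\[
\Pi(I>0)=k\Pi(\E_{S,1}\zeta;I=0)\to\infty,
\]
which is impossible. Hence $\Pi(I=0)\to0$.

The balance equations $\beta(i+1)\Pi(I=i+1)=\Pi(k+\beta iu;I=i)$ and the bound $\Pi(u^2)\le C$ now give $\Pi(I=i)\to0$ for each $i$, by induction. Apply $\Pi(Lf)=0$ to $f=\sum_{j=1}^I1/j$. This gives
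\[
\Pi\big(uI/(I+1)\big)=\Pi(I>0)+O(1/\beta),
\]
so $\Pi(u)\to1$. Next apply it to $f=\sum_{j=1}^S1/j$ and to $f=S+I$. With $\tilde u=u+\rho/n$, we get
\[
(b+1)\Pi(1/\tilde u)\le1+\rho\beta\Pi(I)/n=1+\rho-\Pi(u)\to R_0 .
\]
Thus $\Pi((\tilde u-1)^2/\tilde u)=\Pi(\tilde u)-2+\Pi(1/\tilde u)\to0$, which proves (i).

Finally, uniform convergence in (ii) implies that $\Pi(\bar S\in\cdot)\to\law(S^*)$. This law has no atom, so $\Omega_n\to0$ by (i).
\end{proof}

\subsection{Averaging near the endemic equilibrium}\label{avg}

In this subsection $\sigma=O(1)$. Put $y=\log z$, so that $H_0=x^2/2+\phi(z)$, and $H=H_0+O(|x|^3/\omega)$ for $u\ge1/2$. Let
\[
D=(1-z)\partial_x+xz\partial_z,\qquad L_1=-x(1+bz)\partial_x+\sigma z\partial_z^2 .
\]
By \eqref{rates} and Taylor's theorem, at states with $u\le C$,
\begin{equation}\label{taylor}
LF=\omega DF+L_1F+O\big(\sigma\omega^{-1}(1+H_0)^2\|F\|\big).
\end{equation}
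Here $\|F\|$ bounds the derivatives of $F(x,z)$ of orders one to three within one jump of the state.

In the $(x,y)$-plane, $D$ generates the Hamiltonian flow $\varphi_t$ of $H_0$. The orbit $\{H_0=h\}$ has period $A'(h)$. The substitution $w={\rm sgn}(y)\sqrt{2\phi(e^y)}$ is an analytic diffeomorphism, and it gives
\[
A'(h)=\int_0^{2\pi}y'(\sqrt{2h}\sin\vartheta)\,{\rm d}\vartheta,\qquad y'(w)=\frac{w}{e^y-1}.
\]
The integral is even in $\sqrt h$, so $A$ is smooth on $[0,\infty)$, with $A'(0)=2\pi$. All derivatives of $y(w)$, and hence of $A$, grow at most polynomially. Also $A'\ge\pi$, since $y'\ge1$ for $w<0$.

Let $\langle f\rangle$ be the time average of $f$ over an orbit. For smooth $f$, the function
\[
\cG f=\frac1{A'(H_0)}\int_0^{A'(H_0)}t\,f\circ\varphi_t\,{\rm d}t
\]
is smooth, and integration by parts gives $D\cG f=f-\langle f\rangle$.

Since $Dx=1-z$, we have $\langle z\rangle=1$. By the coarea formula, $\iint_{H_0\le h}e^y=A(h)$ and $\langle1/z\rangle=B'/A'$. The divergence theorem, applied to the fields $(x,0)$, $(xe^y,0)$ and $(0,1-e^{-y})$, gives
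\begin{equation}\label{means}
\langle x^2\rangle=\langle x^2z\rangle=A/A',\qquad\langle(z-1)^2/z\rangle=B/A' .
\end{equation}
Consequently $B'=B+A'$. So $B$ is smooth, $B'(0)=2\pi$ and, as $h\to\infty$,
\begin{equation}\label{Basym}
e^{-h}B(h)\to\int_0^\infty e^{-v}A'(v)\,{\rm d}v=\iint e^{-H_0}\,{\rm d}x\,{\rm d}y=e\sqrt{2\pi}.
\end{equation}
Thus $V(h)=\int_0^hA/B$ is smooth and increasing, with $V'(0)=1$ and $K-V(h)=O(e^{-h/2})$. Let $\tau_h$ be the exit time from $\{H_0\le h\}$.

\begin{lem}\label{core}
Fix $h,\delta>0$. The following hold uniformly over initial states with $H_0\le h$.
\begin{enumerate}
\item[(i)] If $\nu\to\infty$, there is $h'$ such that $\PP(\tau_{h'}\le e^{(K-\delta)\nu})\to0$.
\item[(ii)] If $\nu\ge c$, then $\E\tau_h\le Ce^{K\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a constant $r>0$ put
\[
f=-r\big(1+(R_0-1)z\big)x^2V'(H_0)+r^2\frac{(z-1)^2}zV'(H_0)^2,
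\]
\[
\Phi=rV(H_0)-\omega^{-1}\cG f,\qquad W=e^{\Phi/\sigma}.
\]
We work on a fixed sublevel set of $H_0$. There $f$ and $\cG f$ are $O(H_0)$, so $0\le\Phi\le CH_0$ and $|\nabla\Phi|\le C\sqrt{H_0}$. At a jump,
\[
\Delta\Phi=\Phi_z\Delta z+O\big(\eps\sqrt{H_0}/\omega+\eps^2\big),
\]
and in particular $\Delta\Phi/\sigma=O(1/\beta)$. Expanding the exponential to second order and using \eqref{rates} gives
\[
\sigma LW/W=L\Phi+z\Phi_z^2+o(H_0+\sigma).
\]
Now use \eqref{taylor}, the identity $\omega D\Phi=\langle f\rangle-f$, and \eqref{means}. This yields
\begin{equation}\label{LW}
\frac{\sigma LW}W=r(r-R_0)\frac{A^2}{A'B}(H_0)+r\sigma z\partial_z^2V(H_0)+o(H_0+\sigma).
\end{equation}
Here $A^2/(A'B)\asymp H_0$. The continuous function $z\partial_z^2V(H_0)$ equals $1$ where $H_0=0$, so it lies between $\frac12-CH_0$ and $C$. Recall also that $1/\sigma\sim\nu/R_0$.

For (i), choose $h'>h$ and $r<R_0$ with $rV(h')>R_0(K-\delta/2)$. Then $LW\le(C-cH_0/\sigma)W$ on $\{H_0\le h'\}$. The right side is positive only where $H_0=O(\sigma)$, and there $W$ is bounded. So $LW\le C$, and
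\[
\PP(\tau_{h'}\le t)\le\big(e^{(rV(h)+o(1))/\sigma}+Ct\big)e^{-(rV(h')-o(1))/\sigma},
\]
which gives (i).

For (ii), if $\sigma\to0$ choose $r>R_0$ with $rV(h)<R_0K$. If $\sigma$ has a positive limit, choose $r$ large. In either case the right side of \eqref{LW} is at least $c\sigma$ on $\{H_0\le h\}$, so $LW\ge c$. Also $W\le Ce^{K\nu}$ up to time $\tau_h$. Dynkin's formula gives (ii).
\end{proof}

In the critical range we need a sharper estimate. From now on put
\[
h_*=(\log\log n)^3,\qquad t_*=(\log n)^{-3},\qquad\Gamma=\frac{\sqrt{2\pi}\,e^{K\nu}}{e\,\sigma\nu}.
\]

\begin{lem}\label{sharp}
If $\nu\asymp\log n$, then $\E\tau_{2h_*}\sim\Gamma e^{-H}$, uniformly over initial states with $h_*-1\le H\le h_*$.
\end{lem}

\begin{proof}
By \eqref{means}, for a function $f$ of $H_0$,
\[
\langle L_1f\rangle=\bar Lf:=\sigma\{(Bf')'-\nu Af'\}/A' .
\]
The functions
\[
f_1=e^{\nu V},\qquad f_2(h)=\int_h^{2h_*}\frac{e^{\nu V(v)}}{\sigma B(v)}\int_0^vA'(s)e^{-\nu V(s)}\,{\rm d}s\,{\rm d}v
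\]
satisfy $\bar Lf_1=(b+1)f_1$ and $\bar Lf_2=-1$. On $[0,2h_*+1]$, their derivatives of orders one to five are at most $n^{o(1)}e^{\nu V}$ in absolute value. There is no singularity at $0$, since $v/B(v)$ is smooth.

On $\{H_0\le2h_*+1\}$, the period and the derivatives of the vector field $(1-e^y,x)$ are bounded by a power of $h_*$. By Gronwall's inequality, the derivatives of $\varphi_t$ of order at most three are bounded over one period by $\exp(h_*^C)=n^{o(1)}$. Also $z$ and $1/z$ are at most $n^{o(1)}$, and one jump changes $H_0$ by at most $n^{o(1)}\eps=n^{-1/2+o(1)}$.

Let $W_j=f_j(H_0)-\omega^{-1}\cG L_1f_j(H_0)$. These bounds and \eqref{taylor} show that, on $\{H_0\le2h_*\}$,
\[
LW_j=\bar Lf_j+O\big(n^{o(1)}\omega^{-1}e^{\nu V(H_0)}\big).
\]
The difference $W_j-f_j$ is of the same order as this error, up to and including the exit time. Dynkin's formula for $W_1$ gives $\E\int_0^{\tau_{2h_*}}e^{\nu V(H_0)}{\rm d}t\le Ce^{K\nu}$. Using this to bound the error in Dynkin's formula for $W_2$, we obtain
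\[
\E\tau_{2h_*}=f_2(H_0)+O\big(n^{o(1)}\omega^{-1}e^{K\nu}\big).
\]
Uniformly for $h_*-2\le v\le2h_*$, we have $\nu(K-V(v))\to0$, and the inner integral in $f_2$ is asymptotic to $2\pi/\nu$ by Laplace's method. By \eqref{Basym}, $f_2(H_0)\sim\Gamma e^{-H_0}\sim\Gamma e^{-H}$ at the initial state. This is $n^{o(1)}e^{K\nu}$, whereas $\omega=n^{1/4+o(1)}$, so the error is negligible.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}\label{pfkey}

Averaging fails when there are few infectives. There we use two drift estimates, which are proved in Appendix~\ref{app}.

\begin{lem}\label{expH}
Suppose that $\sigma=O(1)$. There is $h_0$ such that, at all states with $I\ge1$:
\begin{enumerate}
\item[(i)] $Le^{-2H}\ge0$ if $H\ge h_0$;
\item[(ii)] $Le^{-H}\ge-Ce^{-H}$;
\item[(iii)] $Le^{-H}\le C(1+H)e^{-H}$ on $\cN\cap\{u\ge1/2\}$.
\end{enumerate}
\end{lem}

For $M\ge1$ let
\[
\cR_M=\cN\cap\{u\ge1/2,\ I(1+|x|)\ge M\omega\},\qquad\psi=1+\log(1+1/z).
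\]
For $\eta\in[0,1]$, let $L_\eta$, $\PP^\eta$ and $\E^\eta$ refer to the chain whose removal rate is increased by $\eta\eps^{-1}\sqrt z\,1_{\{z\le1/2\}}$.

\begin{lem}\label{outer}
Suppose that $\eps=O(1)$. There are constants $M_0$ and $C_0$ with the following property. Let $M\ge\max(M_0,\eta/\sigma)$, $\Lambda\ge C_0$ and $0<a\le\min(\Lambda,\Lambda^{5/2}/\sigma)/C_0$, and put
\[
U=\frac a{\Lambda+H}+\frac{x\psi}{\omega\sqrt{\Lambda+H}} .
\]
Then $L_\eta U\le-1/(C_0\sqrt\Lambda)$ at every state of $\cR_M$ at which either $H>C_0\psi^2$ or
\begin{equation}\label{cond}
a\big(\sigma e^\psi+\eta e^{\psi/2}1_{\{z\le1/2\}}\big)\ge C_0\Lambda^{3/2}\psi^4 .
\end{equation}
\end{lem}

Within one jump of $\cR_M$ we have $I\ge cM$ and $x^2\le CH$. So the second term of $U$ is there
\begin{equation}\label{second}
O\big(\omega^{-1}\log(2+1/(M\eps))\big).
\end{equation}

Outside $\cR_M$, immediate extinction is not too unlikely. From any state of $\cN\setminus\cR_M$,
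\begin{equation}\label{kill}
\PP(\zeta\le1/\omega)\ge c\exp(-CM-4ne^{-c\omega}).
\end{equation}
To prove this, condition on the Poisson processes of births and importations. With probability at least $c$, the interval $[0,1/\omega]$ contains no importation and at most $2n/\omega$ births, so that $u$ rises by at most $C/\omega$. If $u(0)<1/2$, then $I$ is dominated by a linear birth-and-death process with rates $3\beta/4$ and $\beta$. Each of its at most $2n$ initial lines survives the interval with probability at most $e^{-c\omega}$, and \eqref{kill} follows. Otherwise $I(0)(1+|x(0)|)<M\omega$, and $I$ is dominated by such a process with rates $\beta(1+v)$ and $\beta$, where $v=C(1+|x(0)|)/\omega$. Each line then dies out within the interval with probability
\[
\big(1+v/(1-e^{-\beta v/\omega})\big)^{-1}\ge e^{-Cv},
\]
and $vI(0)\le CM$. This proves \eqref{kill}. Note that $ne^{-c\omega}=o(1/\sigma)$, because $n\sigma\le C\beta^2$.

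We use repeatedly the following consequence of the Markov property. If a hitting time is at most $t$ with probability at least $p$ from every state, then it exceeds $jt$ with probability at most $(1-p)^j$, and its mean is at most $t/p$. In particular,
\begin{equation}\label{mA}
m(\mathcal A)\le t_*+4\bar m\sup_{\mathcal A}\PP(\zeta_*>t_*).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{key}(a)]
The first assertion follows from Lemma~\ref{core}(i). By Lemma~\ref{expH}(i), $e^{-2H}$ is a submartingale with values in $[0,1]$ until the chain hits $\{H\le h_0\}\cup\{I=0\}$, and it vanishes on $\{I=0\}$. So from $(S,1)$ the chain reaches $\{H\le h_0\}$ before time $\zeta$ with probability at least $e^{-2H}\ge\eps^2g^2$. Now apply the first assertion with $h=h_0$ and $\delta=K/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}(b)]
Suppose first that $\nu\to0$, that is, $\sigma\to\infty$. If $\eps\to\infty$, then $L(S+I)\le n-\beta\le-\beta/2$ on $\{I\ge1\}$, so $\bar m\le4n/\beta\to0$. If $\eps=O(1)$, apply Lemma~\ref{outer} with $\eta=0$, $M=M_0$, $a=\Lambda^2/\sigma$ and a constant $\Lambda$ so large that \eqref{cond} always holds. By \eqref{second}, $U\to0$ uniformly, so the mean exit time from $\cR_M$ tends to $0$ uniformly. Together with \eqref{kill}, this gives $\bar m\to0$.

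Now suppose that $\sigma=O(1)$. Fix $\eta\in(0,1]$, and take $M=\max(M_0,\eta/\sigma)$, $a=1$ and $\Lambda$ a large constant. Then \eqref{second} is $o(1)$. Condition \eqref{cond} holds for large $\psi$, so there is $h$ such that $L_\eta U\le-c$ on $\cR_M\cap\{H>h\}$. Let $\tau$ be the exit time from this set. From a state of $\cR_M$ with $H\ge h'>h$, Dynkin's formula gives
\[
\frac{\PP^\eta(H(\tau)\le h)}{\Lambda+h}+c\,\E^\eta\tau\le\frac1{h'}+o(1).
\]
So if $h'$ is a large constant, the chain leaves $\cR_M$ by time $1$ with $\PP^\eta$-probability at least $1/2$.

The squared increase in the removal rate, divided by the original rate, is at most $\eta^2/\sigma$. Hence the density of $\PP^\eta$ with respect to $\PP$ on $[0,1]$ has second moment at most $e^{\eta^2/\sigma}$. By the Cauchy--Schwarz inequality, the same event has $\PP$-probability at least $\frac14e^{-\eta^2/\sigma}$. With \eqref{kill}, we conclude that from every state with $H\ge h'$,
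\[
\PP(\zeta_*\le2)\ge ce^{-C_1\eta\nu},
\]
where $C_1$ does not depend on $\eta$. By Lemma~\ref{core}(ii), the mean time to reach $\{H\ge h'\}$ is at most $Ce^{K\nu}$. Therefore $\bar m\le Ce^{(K+C_1\eta)\nu}$. As $\eta$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}(c) and (d)]
If $\nu\to0$, then (c) follows from (b) and \eqref{mA}. So assume that $c\le\nu\le C\log n$. Then $\beta=n^{1/2+o(1)}$ and $\eps=n^{-1/2+o(1)}$. Write $\delta_n$ for any quantity that is $O(e^{-c(\log n)^2})$. Let $\tau$ be the minimum of $\zeta_*$ and the hitting time of $\{H\le h_*\}$, and let $\mathcal E=\{H(\tau)\le h_*\}$. We claim that, uniformly over initial states with $H>h_*$,
\begin{equation}\label{short}
\E\tau=o(1),\qquad\PP(\tau>t_*)=\delta_n,\qquad\PP(\mathcal E)=(1+o(1))e^{h_*-H}+\delta_n .
\end{equation}

Apply Lemma~\ref{outer} with $\eta=0$, $M=M_0$, $\Lambda=C_0$ and $a=(\log n)^{-5}$. If $h_*<H\le C_0\psi^2$, then $\psi\ge c(\log\log n)^{3/2}$, and \eqref{cond} holds because $a\sigma\ge c(\log n)^{-6}$. By \eqref{second}, the mean exit time from $\cR_M\cap\{H>h_*\}$ is at most $Ca$. With \eqref{kill}, this gives $\PP(\tau\le Ca)\ge c$ from every state. The first two parts of \eqref{short} follow.

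On $\cN\cap\{I\ge1\}$ we have
\[
|Le^{-H}|\le C(\log n)^2e^{-H}+\delta_n .
\]
For $u\ge1/2$ this follows from Lemma~\ref{expH}(ii) and (iii). For $u<1/2$ it holds because the rates are polynomial in $n$ and $H\ge c\beta$ within one jump. By Gronwall's inequality,
\[
\E e^{-H(\tau\wedge t_*)}=(1+o(1))e^{-H(0)}+\delta_n .
\]
On $\mathcal E$ we have $H(\tau)=h_*+o(1)$, since a jump into $\{H\le h_*\}$ changes $H$ by at most $n^{o(1)}\eps$. Off $\mathcal E$ we have $H(\tau)\ge c\beta$. This proves \eqref{short}.

In particular $\PP(\zeta_*>t_*)\le2e^{h_*-H}+\delta_n$. When $I=1$ this is at most $n^{-1/2+o(1)}$. If $\nu=o(\log n)$ then $\bar m\le n^{o(1)}$ by (b), so \eqref{mA} gives (c). When $|u-1|\ge\delta$ the bound is $\delta_n$. Since $\bar m\le n^C$, this gives the first assertion of (d).

Finally let $\nu\asymp\log n$, so that $\Gamma e^{-h_*}\to\infty$. Let $m_*$ be the maximum of $\E\zeta_*$ over states with $h_*-1\le H\le h_*$. Start from such a state and apply \eqref{short} at time $\tau_{2h_*}$, when $H=2h_*+o(1)$. This gives
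\[
\E\zeta_*=\E\tau_{2h_*}+o(1)+O(e^{-h_*})m_* .
\]
By Lemma~\ref{sharp}, we get first $m_*=O(\Gamma e^{-h_*})$ and then $\E\zeta_*\sim\Gamma e^{-H}$, uniformly over these states. One more application of \eqref{short} yields
\[
\E_{S,1}\zeta_*=\E_{S,1}\tau+(1+o(1))\Gamma e^{-h_*}\PP_{S,1}(\mathcal E)=(1+o(1))\Gamma e\eps g+o(1).
\]
Since $\Gamma e\eps=\sqrt{2\pi}\,e^{K\nu}/(\beta\nu)$, this proves (d).
\end{proof}

\section{Discussion}\label{disc}

Three scales for the recovery rate have emerged. The regenerative process $S_0$ describes the epidemic over bounded times from a disease-free start when $\gamma_n\gg\log n$. It does so uniformly in time only above the threshold $\gamma_n^*$, which has order $\sqrt{n/\log n}$. The endemic state ceases to be long-lived at the scale $\sqrt n$. In particular, between the first two scales the limits $n\to\infty$ and $t\to\infty$ do not commute. In terms of community size, the infection is present half of the time when
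\[
n\sim\frac{3}{2K(R_0-1)}\Big(\frac\gamma\mu\Big)^2\log\frac\gamma\mu\qquad(\gamma/\mu\to\infty),
\]
whatever the fixed importation rate.

Theorem~\ref{finite} omits the single pair $(s_0,\theta)=(1,\theta_c)$. There the first trough of $Y$ just touches $0$, and finer information about the parameters is needed to decide whether the infection survives it. We have not obtained rates of convergence, and we expect the exponent $K\nu_n$ to be accurate only when $\gamma_n/\mu$ is very large. It would be of interest to extend the results to importation rates that grow with $n$, and to non-exponential infectious periods.

\appendix
\section{Proofs of Lemmas~\ref{expH} and~\ref{outer}}\label{app}

\begin{proof}[Proof of Lemma~\ref{expH}]
Let $F=e^{-pH}$ with $p\in\{1,2\}$, and note that $\eps\to0$. If $S=0$, then $F=0$ and $LF\ge0$. So let $S\ge1$. Changing $S$ by $\pm1$ multiplies $F$ by $a_\pm$, and changing $I$ by $\pm1$ multiplies it by $c_\pm$, where
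\[
a_\pm=e^{\mp p\eps}(1\pm1/S)^{p\beta/b},\qquad c_\pm=e^{\mp p\eps}(1\pm1/I)^p .
\]
By \eqref{rates},
\[
\frac{LF}F=\frac{\beta}{b\eps}\big[(b+1)(a_+-1)+u(a_--1)\big]+\beta uI(a_-c_+-1)+\beta I(c_--1)+k(c_+-1).
\]
Since $\beta/(bS)=\eps/u$, Bernoulli's inequality gives
\begin{align*}
a_\pm-1&\ge\mp p\eps(1-1/u)-p^2\eps^2/u,\\
a_-c_+-1&\ge p/I-(p\eps/u)(1+3/I),\\
c_--1&\ge-p/I+(p-1)/I^2+(p\eps+\eps^2/2)(1-p/I),\\
c_+-1&\ge-p\eps .
\end{align*}
The first-order terms add up to
\[
-\frac{p\beta}b\Big(1-\frac1u\Big)(b+1-u)+p\beta(u-1)=p(b+1)\frac{x^2}u .
\]
Hence
\[
\frac{LF}F\ge p(b+1)\frac{x^2}u+\sigma\Big(\frac z2+\frac{p-1}z\Big)-C\sigma\Big(1+\frac1u\Big)\ge\frac{x^2}u+\sigma\Big(\frac z2+\frac{p-1}z-C\Big),
\]
where we used $1/u\le2+4bx^2/(\beta u)$. Taking $p=1$ gives (ii). Since $\phi(v)\le(v-1)^2/v$, we have $H\le x^2/u+z+1/z$, and taking $p=2$ gives (i).

For (iii), take $p=1$ and use instead
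\begin{align*}
a_\pm&\le1\mp\eps(1-1/u)+C\eps^2,&a_-c_+&\le(1-\eps/u+C\eps^2)(1+1/I),\\
c_-&\le(1+\eps+\eps^2)(1-1/I),&c_+&\le2 .
\end{align*}
These give $LF/F\le(b+1)x^2/u+C\sigma(1+z)+k\le C(1+H)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{outer}]
In this proof the constants do not depend on $M$, $\Lambda$, $a$ or $\eta$. Put
\[
J=\Lambda+H,\qquad G=\frac{x\psi}{\sqrt J},\qquad Q=\frac{x^2}{1+z}+z+\psi ,
\]
so that $U=a/J+G/\omega$. On $\cR_M$,
\begin{equation}\label{R1}
\tfrac12\le u\le C,\qquad|x|+\sqrt z\le C\omega,\qquad I\ge cM,\qquad\frac\sigma{\omega z}\le\frac{C(1+|x|)}M,
\end{equation}
\begin{equation}\label{R2}
x^2+z+\psi\le CJ,\qquad(1+z)\psi\le C(z+\psi),\qquad|x|\le Q,\qquad1+H\le CQ^2 .
\end{equation}
Also $H_x=x/u$, $H_{xx}=u^{-2}$, $zH_z=z-1$, $z^2H_{zz}=1$ and $z\psi'=-1/(1+z)$. A birth or death changes $H$ by $O(\eps)$, and any jump changes it by $O((1+z)/I)$. So if $M_0$ is large, $J$, $z$, $\psi$ and $1+|x|$ vary by at most a factor $2$ within one jump, and $|\Delta H|\le J/2$.

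Write $\dot F=(\omega(1-uz)-x)F_x+\omega xzF_z$. Direct calculation gives $\dot H=-(b+1)x^2/u$.

\emph{The term $G/\omega$.} By \eqref{rates} and Taylor's theorem,
\[
LG=\dot G+k\eps G_z+O\big(\sigma z|G_{zz}|+\sigma z\omega^{-1}|G_{xz}|+\eps(1+z)|G_{xx}|\big),
\]
where the second derivatives are maximised within one jump. By \eqref{R1} and \eqref{R2}, the main term satisfies
\[
\frac{\sqrt J\,\dot G}\omega=\Big(1-uz-\frac x\omega\Big)\psi-\frac{x^2}{1+z}+\frac{(b+1)x^3\psi}{2u\omega J}\le C\psi-\frac Q2 .
\]
Differentiation gives
\[
z|G_z|+z^2|G_{zz}|\le\frac{C(1+|x|)}{\sqrt J}\Big(\frac1{1+z}+\frac{(1+z)\psi}J\Big),\qquad z|G_{xz}|\le\frac{C\psi}{\sqrt J},\qquad|G_{xx}|\le\frac{C\psi}J ,
\]
and the bracket is bounded. Using \eqref{R1} and \eqref{R2} again, we see that the term in $G_{zz}$ contributes at most $CQ/M$ to $\sqrt J\,LG/\omega$. The terms in $G_z$, $G_{xz}$ and $G_{xx}$ contribute at most $C\psi$. The additional removals occur only when $z\le1/2$. Since $M\sigma\ge\eta$, they contribute at most
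\[
\frac{C\eta(1+|x|)}{\omega\sqrt z}\le\frac{C(1+|x|)^{3/2}}{\sqrt\omega}\le\frac{CQ}{\sqrt\omega}.
\]
So for $M_0$ and $n$ large,
\begin{equation}\label{LG}
L_\eta G/\omega\le(C_1\psi-Q/4)/\sqrt J .
\end{equation}

\emph{The term $a/J$.} Since $H$ is convex, each jump increases $H$ by at least its linear approximation. For a removal the excess is at least $1/(2I^2)$. Therefore
\[
LH\ge\dot H-\frac kI+\frac\beta{2I}\ge-Cx^2+\frac\sigma{3z}.
\]
The sum over all jumps of the rate times $(\Delta H)^2$ is at most $C\sigma(z+1/z)$. Moreover $\Delta(1/J)\le-\Delta H/J^2+2(\Delta H)^2/J^3$. An additional removal has $\Delta H\ge\eps/(2z)$, and so $\Delta(1/J)\le-\eps/(4zJ^2)$. Hence, for $\Lambda$ large,
\begin{equation}\label{LJ}
L_\eta\frac1J\le\frac1{J^2}\Big(Cx^2+\frac{C\sigma z}J-\frac\sigma{4z}-\frac{\eta1_{\{z\le1/2\}}}{4\sqrt z}\Big).
\end{equation}

Now $x^2\le CQ\sqrt J$ and $z\le Q$. So $a$ times the two positive terms in \eqref{LJ} is at most $C(a/\Lambda+a\sigma/\Lambda^{5/2})Q/\sqrt J$. This is at most $Q/(8\sqrt J)$ if $C_0$ is large. Adding \eqref{LG}, we obtain
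\[
L_\eta U\le\frac{C_1\psi-Q/8}{\sqrt J}-\frac a{4J^2}\Big(\frac\sigma z+\frac{\eta1_{\{z\le1/2\}}}{\sqrt z}\Big).
\]
If $Q\ge16C_1\psi$, the right side is at most $-Q/(16\sqrt J)$. Otherwise $z\le C$ and $H\le C\psi^2$, so \eqref{cond} holds by assumption if $C_0$ is large. In that case $1/z\ge ce^\psi$ and $J\le C\Lambda\psi^2$. So for $C_0$ large the last term outweighs $C_1\psi/\sqrt J$, and the same bound holds. Finally, $Q/\sqrt J\ge c/\sqrt\Lambda$ by \eqref{R2}.
\end{proof}

\end{document}
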